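\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}

\title[REM in an arbitrary magnetic field]{Extremal energies of the Random Energy Model\\ in an arbitrary magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spin glasses, Random Energy Model, Poisson approximation}

\begin{document}

\begin{abstract}
Arguin and Kistler proved that the extremal energies of the Random Energy Model (REM) converge to a Poisson process with exponential intensity when the magnetic field is IID with all exponential moments. We remove the assumptions on the field and find the optimal rate. For every field on $N$ spins, the total variation distance to the Poisson process is $O(1/S+(\log N)^2/S^2)$, where $S$ is the entropy at the freezing point. This bound is attained at every scale $\log N\lesssim S\lesssim N$. For an IID field with any law, the distance is exactly of order $1/N$. When the field is replaced by an arbitrary Hamiltonian, we show that the Poisson limit holds if and only if the REM part of the ground state energy obeys a weak law of large numbers.
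\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\ge2$ and $\Sigma_N=\{-1,+1\}^N$. Let $X_N$ be Derrida's Random Energy Model \cite{D}, a family of independent $\mathcal N(0,N)$ variables indexed by $\Sigma_N$. This paper is about the largest values of
\begin{equation}\label{eq:H}
H_N(\sigma)=X_N(\sigma)+Y_N(\sigma),\qquad Y_N(\sigma)=\sum_{i=1}^Nh_i\sigma_i .
\end{equation}
The field $h\in\R^N$ is fixed and may depend on $N$. Thus all statements apply conditionally on a random field independent of $X_N$.

The free energy in an IID field was computed by de Oliveira Filho, da Costa and Yokoi \cite{OCY}, and the extremal process in a uniform field by Bovier and Klimovsky \cite{BK}. Our starting point is the theorem of Arguin and Kistler \cite{AK}. If the $h_i$ are IID with all exponential moments finite, then for almost every field the energies, recentered by a field-dependent term, converge to a Poisson process with exponential intensity. Later work has gone in other directions. The free energy of the generalized REM in a random field was found in \cite{AP} and, for integrable fields, in \cite{MW}. Zindy \cite{Z} treats the branching random walk in a uniform field. Concetti and Franchini \cite{CF} obtain a Poisson limit for a randomly thinned linear Hamiltonian with no REM term, assuming a third moment and some regularity of the field. For the extremes of \eqref{eq:H}, we know of no result beyond the fields of \cite{AK}, and of no rate of convergence in a nonzero field.

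The following definitions make sense for any function $Y_N:\Sigma_N\to\R$. Let $\mu_\beta(\sigma)\propto e^{\beta Y_N(\sigma)}$ be the Gibbs measure of $Y_N$ alone, and let $\mathcal S_N(\beta)$ be its Shannon entropy. This is a continuous nonincreasing function of $\beta\ge0$, so there is a unique $\beta_N>0$ with
\[
\mathcal S_N(\beta_N)=N\beta_N^2/2=:S_N .
\]
Write $\mu=\mu_{\beta_N}$, denote its expectation by $\langle\cdot\rangle$, and put
\[
M_N=N\beta_N+\langle Y_N\rangle,\qquad C_N=\beta_N^2\Var_\mu(Y_N).
\]
So $S_N$ and $C_N$ are the entropy and the heat capacity of $Y_N$ at the freezing point. For the field \eqref{eq:H},
\[
\mathcal S_N(\beta)=\sum_{i=1}^N s(\beta h_i),\qquad s(y)=\log(2\cosh y)-y\tanh y .
\]

Let $\Lambda_N(r)=\sum_\sigma\prob(H_N(\sigma)>r)$. Define $r_N$ by $\Lambda_N(r_N)=1$, and set $\theta_N=-\Lambda_N'(r_N)$. We compare the extremal process
\[
\Xi_N=\sum_{\sigma\in\Sigma_N}\delta_{\theta_N(H_N(\sigma)-r_N)}
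\]
with the Poisson process $\Pi$ of intensity $e^{-z}dz$. For $L\geq0$, let $d_L$ be the total variation distance between the laws of two point processes restricted to $[-L,\infty)$. Our lower bounds hold for every affine normalization, that is, for
\[
d_N^*=\inf_{r\in\R,\ \vartheta>0}d_0\Big(\sum_\sigma\delta_{\vartheta(H_N(\sigma)-r)},\,\Pi\Big).
\]

\begin{thm}\label{thm:main}
(i) For every $L\ge0$ there is a constant $K_L$ such that, for all $N\ge2$ and all $h\in\R^N$,
\[
d_L(\Xi_N,\Pi)\le K_L\Big(\frac1{S_N}+\frac{(\log N)^2}{S_N^2}\Big).
\]
(ii) There are absolute constants $c,K>0$ such that, whenever $K\log N\le S\le N\log2$, some $h\in\R^N$ satisfies $cS\le S_N\le KS$ and
\[
d_N^*\ge c\Big(\frac1{S}+\frac{(\log N)^2}{S^2}\Big).
\]
\end{thm}

The Poisson limit therefore holds for every sequence of fields with $S_N/\log N\to\infty$, and this threshold cannot be lowered.

\begin{rem}
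Suppose that, for some $\eta>0$, at least $N^\eta$ of the $|h_i|$ are uniformly $o(\sqrt{N\log N})$. Then $S_N/\log N\to\infty$. Otherwise, along a subsequence, these sites would have $\beta_N|h_i|=o(\log N)$ and would contribute at least $N^{\eta-o(1)}$ to $S_N$, a contradiction. On the other hand, the proof of (ii) gives uniform fields of order $\sqrt{N\log N}$ for which the Poisson limit fails.
\end{rem}

The next result is the theorem of \cite{AK} with neither moments nor independence, and with its exact rate. Its hypothesis holds almost surely for every IID field, and for every stationary ergodic field.

\begin{thm}\label{thm:iid}
Suppose that $N^{-1}\sum_{i\le N}\delta_{h_i}$ converges weakly to the law of a real random variable $\hh$. Define $\beta_c>0$ and $v$ by
\[
\beta_c^2/2=\E\, s(\beta_c\hh),\qquad v=\E[\hh^2\sech^2(\beta_c\hh)].
\]
Then $\beta_N\to\beta_c$, and the point process
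\[
\Big(H_N(\sigma)-M_N+\frac{\log N}{2\beta_N},\ \sigma\in\Sigma_N\Big)
\]
converges in law to a Poisson process with intensity $(2\pi(1+v))^{-1/2}e^{-\beta_cz}dz$. Moreover, $d_L(\Xi_N,\Pi)=O(1/N)$ for every $L$, and $\liminf_N Nd_N^*>0$.
\end{thm}

In zero field, $1/N$ is the optimal rate for the maximum of $2^N$ independent Gaussians found by Hall \cite{H}.

We now let $Y_N$ be arbitrary. In this generality the Poisson limit can be characterized exactly, which also covers the fields with $S_N=O(\log N)$. Let $\sigma^*$ be the maximizer of $H_N$.

\begin{thm}\label{thm:general}
Let $Y_N:\Sigma_N\to\R$ be any functions. Then
\begin{equation}\label{eq:general}
d_L(\Xi_N,\Pi)\le K_L\Big(\frac1{S_N}+\frac{C_N}{S_N^2}\Big).
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] after some affine normalization, $\max H_N$ converges in law to the Gumbel distribution;
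\item[(b)] $d_L(\Xi_N,\Pi)\to0$ for every $L$;
\item[(c)] $X_N(\sigma^*)/\tau_N\to1$ in probability for some deterministic $\tau_N>0$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:general}
Suppose that $N^{-1}\log\sum_\sigma e^{\beta Y_N(\sigma)}\to F(\beta)$ for all $\beta\ge0$, where $F$ is finite, continuous at $0$ and differentiable on $(0,\infty)$. Then $d_L(\Xi_N,\Pi)\to0$ for every $L$, and $\theta_N\to\beta_c$, the unique positive root of $F(\beta)-\beta F'(\beta)=\beta^2/2$.
\end{cor}

For example, $Y_N$ may be almost any realization of the Sherrington--Kirkpatrick Hamiltonian, whose limiting free energy is differentiable in $\beta$ \cite{P}.

Finally we describe the partition function $Z_N(\beta)=\sum_\sigma e^{\beta H_N(\sigma)}$, the Gibbs measure $G_{\beta,N}(\sigma)=e^{\beta H_N(\sigma)}/Z_N(\beta)$ and the overlap $R_N(\sigma,\sigma')=N^{-1}\sum_i\sigma_i\sigma_i'$. The next two statements extend those of \cite{AK}; see \cite{BKL} for zero field.

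\begin{thm}\label{thm:gibbs}
Let $Y_N$ be any functions with $S_N\to\infty$ and $C_N=o(S_N^2)$. This includes all fields with $S_N/\log N\to\infty$. Let $\beta=\beta(N)>0$ satisfy $\beta_N/\beta\to\alpha$.
\begin{itemize}
\item[(i)] If $0<\alpha<1$, then $e^{-\beta r_N}Z_N(\beta)$ converges in law to $\sum_{z\in\Pi}e^{z/\alpha}$. The ranked Gibbs weights converge in law, in $\ell^1$, to the Poisson--Dirichlet distribution with parameter $\alpha$.
\item[(ii)] If $\alpha>1$, then $Z_N(\beta)/\E Z_N(\beta)\to1$ in probability.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:overlap}
In the setting of Theorem \ref{thm:iid}, let $\bar F(\beta)=\beta^2/2+\E\log(1+e^{-2\beta|\hh|})$. Almost surely,
\[
\frac1N\Big(\log Z_N(\beta)-\beta\sum_{i=1}^N|h_i|\Big)\to
\begin{cases}\bar F(\beta)&\text{if }0<\beta\le\beta_c,\\ \beta\bar F(\beta_c)/\beta_c&\text{if }\beta\ge\beta_c.\end{cases}
\]
For $\beta>\beta_c$, the law of $R_N$ under $\E G_{\beta,N}^{\otimes2}$ converges to $\frac{\beta_c}\beta\delta_q+(1-\frac{\beta_c}\beta)\delta_1$, where $q=\E\tanh^2(\beta_c\hh)$.
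\end{cor}

We take from \cite{AK} the idea of tilting at the finite-$N$ critical point. After this tilt, the mean density of energies is exactly an exponential times a Gaussian mixture. The logarithmic derivatives of such a mixture are controlled by the variance of the mixing law alone, so no large deviation principle is needed. For a field, the Berry--Esseen theorem then sharpens \eqref{eq:general} to the optimal bound.

Below, $\varphi$ and $\Phi$ are the standard normal density and distribution function. The letters $c,K$ denote positive absolute constants that may change from line to line, and $K_L$ may depend on $L$.

\section{Proof of Theorem \ref{thm:main}}

We begin with an arbitrary $Y_N$. Set
\[
t=\beta_N\sqrt N=\sqrt{2S_N},\qquad x(\sigma)=\frac{\langle Y_N\rangle-Y_N(\sigma)}{\sqrt N},\qquad V=\langle x^2\rangle,
\]
and
\[
\eps=\frac{1+V}{t^2}=\frac1{2S_N}+\frac{C_N}{4S_N^2}.
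\]
Since $\mu$ has entropy $t^2/2$, we have $\mu(\sigma)=e^{-tx(\sigma)-t^2/2}$. The rescaled energy $U(\sigma)=(H_N(\sigma)-M_N)/\sqrt N$ therefore has density
\begin{equation}\label{eq:one}
\varphi(u+t+x(\sigma))=e^{-tu}\mu(\sigma)\varphi(u+x(\sigma)).
\end{equation}
Summing over $\sigma$, the intensity of the points $U(\sigma)$ is
\begin{equation}\label{eq:rho}
\rho(u)=e^{-tu}f(u),\qquad f(u)=\langle\varphi(u+x)\rangle .
\end{equation}
Put $u_*=(r_N-M_N)/\sqrt N$ and $\theta=\theta_N\sqrt N$. Then $\int_{u_*}^\infty\rho=1$ and $\theta=\rho(u_*)$, and $\Xi_N$ has intensity $\lambda(z)=\rho(u_*+z/\theta)/\theta$.

Let $\ell=\log f$. Write $\langle\cdot\rangle_u$ and $\Var_u$ for the mean and variance under the probability $\mu(\sigma)\varphi(u+x(\sigma))/f(u)$. Differentiation gives
\begin{equation}\label{eq:der}
\ell'(u)=-\langle u+x\rangle_u,\qquad \ell''(u)=-1+\Var_u(x).
\end{equation}
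The first inequality of the next lemma is known in empirical Bayes estimation; see \cite{JZ}.

\begin{lem}\label{lem:mix}
Let $D(u)=-2\log(\sqrt{2\pi}f(u))$. For all real $u$ and $w$,
\begin{gather}
\langle(u+x)^2\rangle_u\le D(u)\le u^2+V,\label{eq:jensen}\\
\rho(u+w)\le\rho(u)\exp\big(-tw+|w|\sqrt{u^2+V}\big).\label{eq:global}
\end{gather}
\end{lem}

\begin{proof}
We have $\langle e^{(u+x)^2/2}\rangle_u=e^{D(u)/2}$ and $\langle e^{-(u+x)^2/2}\rangle=e^{-D(u)/2}$. Jensen's inequality applied to each, together with $\langle x\rangle=0$, gives \eqref{eq:jensen}. By \eqref{eq:der}, $|D'|\le2\sqrt D$, so $\sqrt D$ is $1$-Lipschitz. Hence
\[
\ell(u+w)-\ell(u)=\frac{D(u)-D(u+w)}2\le\sqrt{D(u)}\big(\sqrt{D(u)}-\sqrt{D(u+w)}\big)\le|w|\sqrt{D(u)},
\]
which proves \eqref{eq:global}.
\end{proof}

From now on $\eps_0$ is a sufficiently small absolute constant. Note that $\eps\le\eps_0$ forces $t$ to be large. Define
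\[
J=\{u:|u|\le2\sqrt{1+V}\},\qquad b=\max\Big\{1,\ \sup_{u\in J}\langle(u+x)^2\rangle_u\Big\},\qquad\gamma=\frac b{t^2}.
\]
By \eqref{eq:jensen}, $b\le5(1+V)$ and $\gamma\le5\eps$.

\begin{prop}\label{prop:key}
If $\eps\le\eps_0$, then
\begin{equation}\label{eq:loc}
|u_*|\le\delta:=\frac{V+2\log t+4}t\le\sqrt{1+V},\qquad\Big|\frac\theta t-1\Big|\le K\sqrt\gamma,
\end{equation}
and $d_L(\Xi_N,\Pi)\le K_L\gamma$.
\end{prop}

\begin{proof}
We first locate $u_*$. Since $V/t\le\sqrt{\eps V}$ and $t$ is large, $\delta\le\sqrt{1+V}\le t$. As $f\le1$, we have $\int_0^\infty\rho\le1/t<1$, so $u_*<0$. By \eqref{eq:jensen} and $\delta^2\le t\delta$,
\[
\int_{-\delta}^{-\delta+1/t}\rho\ \ge\ \frac1{t\sqrt{2\pi}}\exp\Big(t\delta-1-\frac{\delta^2+V}2\Big)\ \ge\ \frac e{\sqrt{2\pi}}>1,
\]
so $u_*>-\delta$.

Next we compare $\rho$ with an exponential. Let $\kappa=t-\ell'(u_*)$. By \eqref{eq:der}, $|\kappa/t-1|\le\sqrt\gamma\le1/2$ and $|\ell''|\le b$ on $J$. If $|w|\le b^{-1/2}$, then $u_*+w\in J$, and Taylor's formula gives
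\[
\big|\log(\rho(u_*+w)/\theta)+\kappa w\big|\le bw^2/2\le1/2 .
\]
If $w\ge b^{-1/2}$, then both $\rho(u_*+w)$ and $\theta e^{-\kappa w}$ are at most $\theta e^{-tw/2}$, by \eqref{eq:global} and $u_*^2+V\le2\eps t^2$. So for every $w\ge-b^{-1/2}$,
\begin{equation}\label{eq:exp}
|\rho(u_*+w)-\theta e^{-\kappa w}|\le\theta\, bw^2\max\{e^{-tw/2},e^{-2tw}\}.
\end{equation}
Integrating over $w\ge0$ gives $|1-\theta/\kappa|\le16\gamma\theta/t\le32\gamma\theta/\kappa$. Thus $\theta/\kappa=1+O(\gamma)$, and \eqref{eq:loc} follows.

For the last claim we may assume $L/\theta\le b^{-1/2}$, since otherwise $\gamma$ is bounded below in terms of $L$. Substituting $w=z/\theta$ in \eqref{eq:exp} and using $\theta/\kappa=1+O(\gamma)$, we obtain
\begin{equation}\label{eq:L1}
\int_{-L}^\infty|\lambda(z)-e^{-z}|\,dz\le K_L\gamma .
\end{equation}
The total variation distance between two Poisson processes is at most the $L^1$ distance between their intensities. It remains to compare $\Xi_N$ with the Poisson process of intensity $\lambda$.

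Since $\mu(\sigma)\le1$, we have $x(\sigma)\ge-t/2$. Also $\min J=-2t\sqrt\eps\ge-t/4$. Hence
\begin{equation}\label{eq:small}
\prob(U(\sigma)\ge\min J)\le1-\Phi(t/4)\le e^{-t^2/32}\qquad\text{for all }\sigma .
\end{equation}
We now use Le Cam's coupling: a single random point, present with probability $P$, is within distance $P^2$ of the Poisson process with the same intensity. Summing over the independent points $U(\sigma)$, the error is at most $e^{-t^2/32}\int_{-L}^\infty\lambda\le K_L/t^2\le K_L\gamma$.
\end{proof}

We now return to the field \eqref{eq:H}, and write $a_i=h_i/\sqrt N$. Under $\mu$ the spins are independent, and $x$ is the sum of the centered variables $\xi_i=a_i(\tanh(ta_i)-\sigma_i)$. Since $|\xi_i|\le2|a_i|$,
\begin{equation}\label{eq:moments}
V=\sum_ia_i^2\sech^2(ta_i),\qquad T:=\sum_i\langle|\xi_i|^3\rangle\le2\sum_i|a_i|^3\sech^2(ta_i).
\end{equation}
We have $s(y)=\log(1+e^{-2|y|})+2|y|/(1+e^{2|y|})\ge c(1+|y|)e^{-2|y|}$, so $y^2\sech^2y\le K|y|s(y)$. For $|y|>\log N$, both $y^2\sech^2y$ and $|y|^3\sech^2y$ are at most $K/N$. Splitting the sums according to whether $|ta_i|\le\log N$ gives
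\begin{equation}\label{eq:split}
C_N=t^2V\le K(S_N\log N+1),\qquad T\le\frac{2V\log N}t+\frac K{t^3}.
\end{equation}
In particular, $\eps\le K(\log N)/S_N$ when $S_N\geq1$.

\begin{lem}\label{lem:BE}
For every field with $t\ge1$, we have $b\le KA^2$, where $A=1+t^{-1}\log N$.
\end{lem}

\begin{proof}
If $V\ge1$, then $T\le KAV$ by \eqref{eq:split}. The Berry--Esseen theorem then gives an absolute constant $K_0$ with
\[
\sup_w\big|\mu(x\le w)-\Phi(w/\sqrt V)\big|\le K_0A/\sqrt V .
\]
Fix $K_1\ge1$ with $2K_1\varphi(4)\ge2K_0+1$. If $V\le K_1^2A^2$, the lemma follows from $b\le5(1+V)$.

Otherwise, let $u\in J$. The interval $[-u-K_1A,-u+K_1A]$ lies in $[-4\sqrt V,4\sqrt V]$, so $\mu(|u+x|\le K_1A)\ge A/\sqrt V$. Also, $x$ falls in any given interval of length $A$ with probability at most $KA/\sqrt V$. Since $A\ge1$, it follows that
\[
\langle e^{-(u+x)^2/2}\rangle\ge e^{-K_1^2A^2/2}A/\sqrt V,\qquad\langle e^{-(u+x)^2/4}\rangle\le KA/\sqrt V .
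\]
Taking the ratio, $\langle e^{(u+x)^2/4}\rangle_u\le Ke^{K_1^2A^2/2}$. Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The bound is trivial if $S_N\le K\log N$. Otherwise, for $K$ large, $\eps\le\eps_0$. Proposition \ref{prop:key} and Lemma \ref{lem:BE} then give
\[
d_L(\Xi_N,\Pi)\le K_LA^2/t^2\le K_L\big(t^{-2}+t^{-4}(\log N)^2\big).\qedhere
\]
\end{proof}

The lower bounds rest on the fact that no affine normalization can remove the curvature of $\log\rho$. Let $I=[u_*-10/t,\,u_*+10/t]$. When $\eps\le\eps_0$, we have $I\subset J$.

\begin{lem}\label{lem:lower}
If $\eps\le\eps_0$ and $|\ell''|\ge\omega>0$ on $I$, then $d_N^*\ge c\min\{1,\omega/t^2\}-Ke^{-t^2/32}$.
\end{lem}

\begin{proof}
Let $d$ be the $d_0$-distance between $\Pi$ and $\sum_\sigma\delta_{\vartheta(U(\sigma)-u')}$, for some $u'\in\R$ and $\vartheta>0$. We may assume that $d$ is below a small absolute constant. Let $W=\max U$. Then
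\[
\prob(W<u'+z/\vartheta)=e^{-e^{-z}}+O(d)\quad(z\ge0),\qquad
\prob(W<u_*+z/\theta)=e^{-e^{-z}}+O(\eps)\quad(z\ge-1),
\]
the second by Proposition \ref{prop:key}. By monotonicity, $|\theta(u'+j/\vartheta-u_*)-j|\le1/2$ for $j=0$ and $j=3$. Therefore $[u',u'+3/\vartheta]\subset I$ and $\vartheta\le2t$.

Let $\tilde\lambda(z)=\rho(u'+z/\vartheta)/\vartheta$ and $m_j=\int_j^{j+1}\tilde\lambda$ for $j=0,1,2$. The $m_j$ are bounded, by \eqref{eq:L1}. By \eqref{eq:small}, the probability of having no point in $[j,j+1]$ is $e^{-m_j}+O(e^{-t^2/32})$. Comparing with $\Pi$ gives $m_j=(1-e^{-1})e^{-j}+O(d+e^{-t^2/32})$, and so
\begin{equation}\label{eq:three}
|\log(m_0m_2/m_1^2)|\le K(d+e^{-t^2/32}).
\end{equation}

On $[0,3]$, the function $(\log\tilde\lambda)''$ has constant sign and absolute value at least $\eta=\omega/(4t^2)$. If it is positive, then $\tilde\lambda(z)^2\le e^{-\eta}\tilde\lambda(z-1)\tilde\lambda(z+1)$ on $[1,2]$, and the Cauchy--Schwarz inequality gives $m_1^2\le e^{-\eta}m_0m_2$. If it is negative, then $\tilde\lambda(\frac{z+z'}2)^2\ge e^{\eta/4}\tilde\lambda(z)\tilde\lambda(z')$ for $z\in[0,1]$ and $z'\in[2,3]$, and the Pr\'ekopa--Leindler inequality gives $m_1^2\ge e^{\eta/4}m_0m_2$. In both cases the left side of \eqref{eq:three} is at least $\eta/4$.
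\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We first choose a small absolute constant $c_1$, and then take the constant $K$ in the hypothesis $S\ge K\log N$ large. Both fields below have $S_N\asymp S$, so $\eps\le\eps_0$.

\emph{Case $S\ge c_1(\log N)^2$.} Here it suffices to prove $d_N^*\ge c/S$. Set $n_0=\lceil S/\log2\rceil$ of the $h_i$ equal to zero, and give the others a common value. As this value tends to infinity, $S_N\to n_0\log2$ and $V\to0$. For a large enough value, \eqref{eq:der}, \eqref{eq:jensen} and \eqref{eq:loc} give $\ell''(u)\le-1+u^2+V\le-1/2$ on $I$. Lemma \ref{lem:lower} gives the claim.

\emph{Case $S<c_1(\log N)^2$.} We tune a uniform field so that the number of minus spins at the extremal level cannot concentrate on one integer. Let $k_0=S/\log N$, which is large but less than $\log N$. For real $k\in[k_0,2k_0]$, define $t$ and $a$ by
\[
\frac{t^2}2=k\log\frac Nk+(N-k)\log\frac N{N-k},\qquad e^{2ta}=\frac{N-k}k,
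\]
and take $h_i=a\sqrt N$ for all $i$. At inverse temperature $t/\sqrt N$ each spin equals $-1$ with probability $k/N$, so indeed $\beta_N=t/\sqrt N$. We have $t^2\asymp S$ and $a\asymp(\log N)/\sqrt S$, with absolute implied constants. For $c_1$ small, $a\ge3$ and $A\le Ka$.

Let $n(\sigma)$ be the number of minus spins. Then $x=2a(n-k)$ and $V\le4a^2k$. By \eqref{eq:jensen} and \eqref{eq:loc}, $|\langle x\rangle_{u_*}|\le3\sqrt{1+V}$, and therefore
\[
|\langle n\rangle_{u_*}-k|\le3\sqrt{1+k}.
\]
The quantity $\langle n\rangle_{u_*}$ is continuous in $k$, and $k_0$ is large. Hence it is a half-integer for some $k\in[k_0,2k_0]$. Fix this $k$.

By Lemma \ref{lem:BE}, on $I$ we have
\[
\Big|\frac d{du}\langle n\rangle_u\Big|=\frac{\Var_u(x)}{2a}\le Ka .
\]
So $\langle n\rangle_u$ moves by at most $Ka/t\le K/k_0\le1/4$ on $I$, and stays at distance at least $1/4$ from the integers. Thus $\Var_u(n)\ge1/16$, and $\ell''\ge a^2/4-1\ge a^2/8$ on $I$. Lemma \ref{lem:lower} gives $d_N^*\ge c(\log N)^2/S^2$, which is the dominant term in this case.
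\end{proof}

\section{Proof of Theorem \ref{thm:iid}}

No moment is needed because the field enters only through the bounded continuous functions $s(y)$, $y^2\sech^2y$ and $|y|^3\sech^2y$.

\begin{proof}[Proof of Theorem \ref{thm:iid}]
For each $\beta$ we have $\mathcal S_N(\beta)/N\to\E\, s(\beta\hh)$. By monotonicity, $\beta_N\to\beta_c$. Hence $S_N\sim N\beta_c^2/2$, and Theorem \ref{thm:main}(i) gives $d_L(\Xi_N,\Pi)=O(1/N)$.

The empirical law of the numbers $ta_i=\beta_Nh_i$ converges to the law of $\beta_c\hh$. By \eqref{eq:moments}, $V\to v$ and $T\le KN/t^3\to0$. By Lyapunov's theorem, the law of $x$ under $\mu$ converges to $\mathcal N(0,v)$; this is trivial if $v=0$. Since $\varphi$, $\varphi'$ and $\varphi''$ are bounded and Lipschitz, $f$ and its first two derivatives converge locally uniformly to those of the $\mathcal N(0,1+v)$ density.

By \eqref{eq:loc}, $u_*\to0$ and $\theta/t\to1$. Hence $\ell''\to-1/(1+v)$ uniformly on $I$, and Lemma \ref{lem:lower} gives $\liminf Nd_N^*>0$.

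Finally, $\theta=e^{-tu_*}f(u_*)$ and $f(u_*)\to(2\pi(1+v))^{-1/2}$. Solving for $u_*$ gives
\begin{equation}\label{eq:rN}
r_N=M_N-\frac{\log N}{2\beta_N}-\frac1{\beta_c}\log\Big(\beta_c\sqrt{2\pi(1+v)}\Big)+o(1).
\end{equation}
Since $\theta_N\to\beta_c$, the points $H_N(\sigma)-r_N$ converge to a Poisson process with intensity $\beta_ce^{-\beta_cz}dz$. Shifting by the constant in \eqref{eq:rN} gives the stated intensity.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The bound \eqref{eq:general} is trivial if $\eps>\eps_0$. Otherwise it follows from Proposition \ref{prop:key} and $\gamma\le5\eps$.

Clearly (b) implies (a). For the other implications, write $g=X_N/\sqrt N$, $y=Y_N/\sqrt N$, $W=\max(g+y)$ and $g^*=g(\sigma^*)$. We suppress the index $N$.

\emph{(a) implies (b) and (c).} Suppose that $\vartheta(W-u')$ converges to the Gumbel law. By Gaussian concentration, $W$ exceeds its median by $w>0$ with probability at most $e^{-w^2/2}$. The Gumbel tail is only exponential, so $\vartheta\to\infty$.

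Let $\zeta(\sigma)=u'-y(\sigma)$. Then $\min\zeta\to\infty$. Indeed, if $\min\zeta\le B$ along a subsequence, then $\prob(W>u'+z/\vartheta)\ge1-\Phi(B+1)$ eventually for every fixed $z$, which contradicts tightness.

Thus the probability that a given point $\vartheta(g(\sigma)+y(\sigma)-u')$ exceeds $z$ tends to zero uniformly in $\sigma$. By independence and (a), the intensity $\tilde\lambda$ of these points satisfies $\int_z^\infty\tilde\lambda\to e^{-z}$ for every $z$. Explicitly,
\[
\tilde\lambda(z)=e^{-z^2/(2\vartheta^2)}\int e^{-\kappa z}\,\nu(d\kappa),\qquad
\nu=\frac1\vartheta\sum_\sigma\varphi(\zeta(\sigma))\,\delta_{\zeta(\sigma)/\vartheta}.
\]
Since $\min\zeta\to\infty$, the function $\tilde\lambda$ is eventually decreasing on each $[-L,\infty)$. It follows that $\tilde\lambda(z)\to e^{-z}$ locally uniformly. By the definitions of $r_N$ and $\theta_N$, we get $\vartheta(r_N/\sqrt N-u')\to0$ and $\theta/\vartheta\to1$. So the intensity of $\Xi_N$ also converges pointwise to $e^{-z}$, and its mass on $[-L,\infty)$ converges to $e^L$. Scheff\'e's lemma and Le Cam's coupling give (b).

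Next, $\int e^{-\kappa z}\nu(d\kappa)\to e^{-z}$ for all real $z$. By the continuity theorem for Laplace transforms, $e^{L\kappa}\nu(d\kappa)$ converges weakly to $e^L\delta_1$. The expected number of $\sigma$ with $|\vartheta(g(\sigma)+y(\sigma)-u')|\le L$ and $|\zeta(\sigma)/\vartheta-1|>\eta$ is at most
\[
2L\int_{|\kappa-1|>\eta}e^{L\kappa}\,\nu(d\kappa)\to0 .
\]
Hence $\zeta(\sigma^*)/\vartheta\to1$ in probability. As $g^*=\zeta(\sigma^*)+W-u'$, this proves (c).

\emph{(c) implies (a).} Suppose that $g^*/\tau\to1$ in probability. The density of $g^*$ is $\varphi$ times a nondecreasing function, so
\[
\prob(g^*>2\tau)\ge(1-\Phi(2\tau))\,\prob(0\le g^*\le2\tau).
\]
This forces $\tau\to\infty$. Let $\chi=\varphi/\Phi$ and
\[
\Gamma(u)=-\log\prob(W\le u)=\int_u^\infty\sum_\sigma\chi(w-y(\sigma))\,dw .
\]
For $0<\eta<1/4$, let $\Gamma_\eta(u)$ be the same integral with the sum restricted to those $\sigma$ for which $|w-y(\sigma)-\tau|\le\eta\tau$. Fix $m>0$ and define $u_m$ by $\Gamma(u_m)=m$. Since
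\[
\prob(W\in dw,\ \sigma^*=\sigma)=e^{-\Gamma(w)}\chi(w-y(\sigma))\,dw,
\]
we have, uniformly in $u\ge u_m$,
\begin{equation}\label{eq:cut}
0\le\Gamma(u)-\Gamma_\eta(u)\le e^m\,\prob(|g^*/\tau-1|>\eta)\to0 .
\end{equation}

Fix $z\ge0$. Uniformly for $|w-\tau|\le2\eta\tau$, we have $\chi(w+z/\tau)=\chi(w)e^{-zw/\tau+o(1)}$. Shifting the variable of integration by $z/\tau$ gives
\[
\Gamma_\eta(u_m+z/\tau)\le e^{-(1-2\eta)z+o(1)}\,\Gamma(u_m),\qquad
\Gamma(u_m+z/\tau)\ge e^{-(1+\eta)z+o(1)}\,\Gamma_\eta(u_m).
\]
Using \eqref{eq:cut} and then letting $\eta\to0$, we get $\Gamma(u_m+z/\tau)\to me^{-z}$ for all $z\ge0$ and $m>0$. By monotonicity this convergence is locally uniform in $z$, and $\tau(u_1-u_m)\to\log m$ for $m>1$. Hence $\Gamma(u_1+z/\tau)\to e^{-z}$ for all real $z$, which is (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
By convexity, the free energies and their first derivatives converge locally uniformly on $(0,\infty)$. So $\mathcal S_N(\beta)/N\to F(\beta)-\beta F'(\beta)$. This limit is continuous and nonincreasing. It tends to $\log2$ as $\beta\to0$, because $F(\beta)-F(0)\le\beta F'(\beta)\le F(2\beta)-F(\beta)$. Thus $\beta_c$ exists, $\beta_N\to\beta_c$, and $S_N\sim N\beta_c^2/2$.

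For small $\eta>0$,
\[
\frac1N\log\big\langle e^{\pm\eta(Y_N-NF'(\beta_c))}\big\rangle\to F(\beta_c\pm\eta)-F(\beta_c)\mp\eta F'(\beta_c),
\]
and the right side is $o(\eta)$ as $\eta\to0$. Chernoff's bound gives $\Var_\mu(Y_N)=o(N^2)$. Hence $\eps\to0$, and Proposition \ref{prop:key} gives both claims.
\end{proof}

\section{The Gibbs measure and the overlap distribution}

At low temperature we use the standard truncation argument, as in \cite[Section 4]{AK}; the tail estimate that it needs comes from \eqref{eq:global}. At high temperature we use a fractional moment of order larger than one. Put
\[
\Psi(\beta)=\log\E Z_N(\beta)=\frac{N\beta^2}2+\log\sum_\sigma e^{\beta Y_N(\sigma)}.
\]
Then
\begin{equation}\label{eq:Psi}
\Big(\frac{\Psi(\beta)}\beta\Big)'=\frac{N\beta^2/2-\mathcal S_N(\beta)}{\beta^2},\qquad M_N=\frac{\Psi(\beta_N)}{\beta_N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gibbs}]
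The hypothesis says that $\eps\to0$. By \eqref{eq:split}, this holds for fields with $S_N/\log N\to\infty$.

(i) The numbers $e^{\beta(H_N(\sigma)-r_N)}$ are the numbers $e^{z\beta/\theta_N}$ with $z\in\Xi_N$, and $\beta/\theta_N\to1/\alpha>1$ by \eqref{eq:loc}. By \eqref{eq:global} and \eqref{eq:loc}, $\lambda(z)\le e^{(1+o(1))|z|}$ uniformly in $z\le0$. Therefore
\begin{equation}\label{eq:tail}
\lim_{L\to\infty}\limsup_{N\to\infty}\E\sum_{z\in\Xi_N,\ z<-L}e^{z\beta/\theta_N}=0 .
\end{equation}
On $[-L,\infty)$ the process $\Xi_N$ converges to $\Pi$ in total variation. So the ranked sequence $(e^{\beta(H_N(\sigma)-r_N)})$ converges in law, in $\ell^1$, to the ranked sequence $(e^{z/\alpha})_{z\in\Pi}$. Summation and normalization are continuous at nonzero nonnegative elements of $\ell^1$. The normalized limit has the Poisson--Dirichlet law with parameter $\alpha$ \cite{PY}.

(ii) Fix $1<m<\min\{2,\alpha\}$, so that $m\beta\le\beta_N$ for large $N$. On $(0,\beta_N]$ we have $\mathcal S_N\ge N\beta_N^2/2$. Integrating \eqref{eq:Psi} from $\beta$ to $m\beta$ gives
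\[
\Psi(m\beta)-m\Psi(\beta)\le\frac{N(m-1)}2(m\beta^2-\beta_N^2)\le-\frac{(m-1)^2}mS_N .
\]
The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum_j\xi_j|^m\le2\sum_j\E|\xi_j|^m$ for independent centered $\xi_j$ and $1\le m\le2$. Applied to the centered terms of $Z_N(\beta)$, it yields
\[
\E\Big|\frac{Z_N(\beta)}{\E Z_N(\beta)}-1\Big|^m\le8e^{\Psi(m\beta)-m\Psi(\beta)}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:overlap}]
We have
\[
\frac1N\Big(\Psi(\beta)-\beta\sum_i|h_i|\Big)=\frac{\beta^2}2+\frac1N\sum_i\log(1+e^{-2\beta|h_i|})\to\bar F(\beta),
\]
locally uniformly in $\beta>0$. For $\beta<\beta_c$, the free energy converges in probability by Theorem \ref{thm:gibbs}(ii). For $\beta>\beta_c$, it does so by Theorem \ref{thm:gibbs}(i), \eqref{eq:rN} and \eqref{eq:Psi}. Since $\log Z_N(\beta)$ is a $\beta\sqrt N$-Lipschitz function of standard Gaussians, concentration and the Borel--Cantelli lemma make the convergence almost sure. Convexity in $\beta$ extends it to $\beta_c$.

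Now let $\beta>\beta_c$. By Theorem \ref{thm:gibbs}(i), $\E G_{\beta,N}^{\otimes2}(\sigma=\sigma')$ converges to the expected sum of squares of the Poisson--Dirichlet weights, which is $1-\beta_c/\beta$. It remains to treat distinct configurations.

Call $\sigma$ \emph{extremal} if $|\theta_N(H_N(\sigma)-r_N)|\le L$. By \eqref{eq:tail} and the convergence of $\Xi_N$, the expected Gibbs mass of the non-extremal configurations vanishes as $N\to\infty$ and then $L\to\infty$. By \eqref{eq:one} and $\theta=e^{-tu_*}f(u_*)$,
\[
\prob(\sigma\text{ is extremal})\le\frac{2Le^{tL/\theta}}{f(u_*)}\,\mu(\sigma)\le B\mu(\sigma),
\]
where $B$ does not depend on $N$ or $\sigma$. By independence, the expected number of pairs of distinct extremal configurations with $|R_N-q|>\eta$ is at most $B^2\mu^{\otimes2}(|R_N-q|>\eta)$. Under $\mu^{\otimes2}$, the overlap has mean $N^{-1}\sum_i\tanh^2(\beta_Nh_i)\to q$ and variance at most $1/N$. So this bound tends to zero, and the remaining mass $\beta_c/\beta$ concentrates at $q$.
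\end{proof}

\end{document}
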